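\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\elw}{\operatorname{elw}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
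\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Esnault--Levine--Wittenberg indices\\ of real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which sequences of Esnault--Levine--Wittenberg indices occur over a real closed field, answering a question of Koll\'ar. For every $n$ we construct a smooth projective real $n$-fold on which the Euler characteristic of each coherent sheaf has the same parity as its rank. We compute the cobordism ideals of these varieties. We also show that, in each even dimension, all non-constant sequences occur within one real deformation class.
\end{abstract}

\tableofcontents

\section{Introduction}

The index of a proper variety $X$ over a field is the greatest common divisor of the degrees of its closed points. Esnault, Levine and Wittenberg \cite{ELW} compared it with the Euler characteristics of coherent sheaves on $X$. Koll\'ar \cite{Kol} organized this comparison into an increasing sequence of ideals
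$$\elw_0(X) \subset \elw_1(X) \subset \cdots \subset \elw_{\dim X}(X) \subset \Z,$$
where $\elw_i(X)$ is generated by the numbers $\chi(X,\F)$ for coherent sheaves $\F$ whose support has dimension at most $i$. These ideals are birational invariants of smooth proper varieties, and they satisfy a degree formula. They are hard to compute, because they depend on the subvarieties of $X$ of all dimensions.

Over a real closed field each $\elw_i(X)$ is either $2\Z$ or $\Z$, so the sequence is determined by the single number
$$r(X) := \min\{\, i \mid \elw_i(X) = \Z \,\} \in \{0,1,\dots,\dim X\} \cup \{\infty\}.$$
One has $r(X)=0$ exactly when $X$ has a rational point, and $r=1$ for a conic without rational points. In the last section of \cite{Kol}, Koll\'ar asks where the sequence can change. He finds a real surface with $r=2$ and expects examples in higher dimensions, pointing to the subvarieties of codimension at least two as the obstacle.

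\subsection{Summary of results}

We show that every value of $r$ occurs. The examples are constructed in Section~\ref{MainSect}, where we prove the following (Theorem~\ref{MainThm}).

\begin{thm*}
For every $n \geq 1$ there is a smooth, projective, geometrically simply connected variety $X_n$ of dimension $n$ over $\Q$ such that, for every real closed field $R$ and every coherent sheaf $\F$ on $(X_n)_R$,
$$\chi\bigl((X_n)_R,\F\bigr) \equiv \rk \F \pmod 2.$$
In particular $r\bigl((X_n)_R\bigr)=n$.
\end{thm*}

It follows that, over a real closed field, the inclusions $2\Z \subset \elw_0 \subset \elw_1 \subset \cdots$ are the only restrictions on the sequence (Corollary~\ref{Classification}).

The variety $X_n$ is a product of sufficiently general sextic sections of the anisotropic quadric threefold, with a conic as an extra factor when $n$ is odd. We do not describe its subvarieties. Instead, we locate the class of a coherent sheaf in topological $K$-theory by a monodromy argument. We then pull this class back along maps that are not holomorphic, and twist it by line bundles that need not be holomorphic, in such a way that the resulting bundles have a quaternionic structure. Their Euler characteristics are even, and the sum of these congruences is the theorem.

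Section~\ref{OtherSect} contains two complements. The first is that the cobordism classes of smooth projective varieties mapping to $(X_n)_R$ generate exactly the ideal
$$\bigl(2,[\PP^1]^n\bigr) \subset \Laz$$
of the Lazard ring (Theorem~\ref{CobordismThm}). The second is that, for even $n$, the values $r=1,\dots,n$ all occur among the members of one connected family of smooth real $n$-folds (Theorem~\ref{DeformationThm}).

\subsection{Related work}

The closest earlier result is \cite[Example 41]{Kol}: a double plane branched in degree $12$, with no real points and with Picard group generated by the pullback of a line, has $r=2$. We are not aware of an earlier example over $\R$ with $2<r<\infty$. Koll\'ar obtains the sequences $(2\Z,\dots,2\Z,\Z)$ over $\Q$ and over $\C(t)$ from products of curves \cite[Examples 25 and 26]{Kol}, and he shows that this method breaks down over $\R$ \cite[Example 27]{Kol}. Benoist and Wittenberg \cite{BW} study the same invariants over real closed fields, under the name of intermediate indices. They relate $\elw_1$ to curves of even genus and to the real integral Hodge conjecture.

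Several ingredients of our proof are borrowed. The Noether--Lefschetz theorem was applied to real surfaces without real points by Colliot-Th\'el\`ene \cite{CT}, and again in Koll\'ar's example. Real and Quaternionic bundles are due to Atiyah \cite{At} and Dupont \cite{Du}, and the parity of a quaternionic index is classical. Topological $K$-theory gives lower bounds for the index of a Brauer class in the work of Antieau and Williams \cite{AW}, and Hotchkiss \cite{Ho} refined such bounds by restricting to Hodge classes; our argument is in a similar spirit. The passage from very general varieties to varieties over $\Q$ follows Terasoma \cite{Te} and Serre \cite{Se}.

\subsection{On the choice of the ground field}

Our arguments use the topology of the complex points, so they apply in the first instance only over $\R$. If this were the only field of interest, very general real surfaces would do. We choose the surfaces over $\Q$ in order to treat all real closed fields at once, including the countable field of real algebraic numbers. Lemma~\ref{Transfer} then transfers the result from $\R$.

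\section{Background}

This section fixes the notation and states the known results that we use.

\subsection{Esnault--Levine--Wittenberg indices}

\begin{defn}[{\cite[Definition 1]{Kol}}]
Let $X$ be a nonempty proper scheme over a field and let $i \geq 0$. The ideal $\elw_i(X) \subset \Z$ is generated by the numbers $\chi(X,\F)$, where $\F$ is a coherent sheaf with support of dimension at most $i$.
\end{defn}

Over a real closed field every closed point has degree $1$ or $2$. Hence $2 \in \elw_i(X)$, and $r(X)$ is the least dimension of the support of a coherent sheaf with odd Euler characteristic.

\begin{lem}\label{Monotone}
If there is a morphism $u: X \to Y$ of nonempty proper schemes over a real closed field, then $r(Y) \leq r(X)$.
\end{lem}
\begin{proof}
We have $\chi(X,\F)=\sum_q(-1)^q\chi(Y,R^qu_*\F)$, and the support of $R^qu_*\F$ lies in the image of the support of $\F$.
\end{proof}

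\begin{lem}\label{Transfer}
Let $X$ be a smooth, projective, geometrically connected variety over $\Q$. Suppose that $\chi(\F) \equiv \rk\F \pmod 2$ for all coherent sheaves $\F$ on $X_\R$. Then the same holds on $X_R$ for every real closed field $R$.
\end{lem}
\begin{proof}
A coherent sheaf $\F$ on $X_R$ comes from a coherent sheaf $\F_A$ on $X_A$ for some finitely generated $\Q$-subalgebra $A \subset R$. After inverting a nonzero element of $A$, we may assume that $\F_A$ is flat over $A$. By Tarski's theorem, a finite system of polynomial equations over $\Q$ with a solution in $R$ has a solution in $\R$. Thus there is a homomorphism $A \to \R$. The resulting sheaf on $X_\R$ has the same Hilbert polynomial as $\F$, and hence the same rank and Euler characteristic.
\end{proof}

\subsection{Real and Quaternionic vector bundles}\label{TopSect}

For a compact complex manifold $M$, let $K(M)$ be the Grothendieck ring of topological complex vector bundles. For $a \in K(M)$ set
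$$\chi(M,a) := \int_M \ch(a)\td(M).$$
This is an integer by the index theorem \cite{AS}. It is multiplicative under exterior products, and for a holomorphic bundle it is the usual Euler characteristic.

Suppose that $H^*(M,\Z)$ is torsion free and concentrated in even degrees, as it is for $\PP^1(\C)$ and for a simply connected surface. Then the Atiyah--Hirzebruch spectral sequence degenerates. Consequently $K(M)$ is free, the Chern character is injective, and $K(M)$ has a filtration with graded pieces $H^{2i}(M,\Z)$. For two such manifolds, the exterior product $K(M)\otimes K(M') \to K(M\times M')$ is an isomorphism.

\begin{defn}
Let $M$ be a compact complex manifold with an antiholomorphic involution $\sigma$. Let $E$ be a $C^\infty$ complex vector bundle on $M$, with a $C^\infty$ map $\tau: E \to E$ that covers $\sigma$ and is antilinear on fibres. We call $E$ \emph{Real} if $\tau^2=1$ and \emph{Quaternionic} if $\tau^2=-1$.
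\end{defn}

Both kinds of bundles can be pulled back along $C^\infty$ maps that commute with the involutions; we call such maps \emph{equivariant}. The tensor product of a Real bundle and a Quaternionic bundle is Quaternionic.

\begin{ex}\label{AlgebraicIsReal}
Let $X$ be smooth and projective over $\R$. An algebraic vector bundle on $X$ gives a Real bundle on $X(\C)$. A coherent sheaf $\F$ on $X$ has a finite locally free resolution, so its class $\alpha \in K(X(\C))$ is a difference of Real bundles. Moreover $\chi(X,\F)=\chi(X(\C),\alpha)$.
\end{ex}

\begin{ex}\label{Projective}
Multiplication by the quaternion $j$ on $\C^{2k}=\mathbb{H}^k$ is antilinear with square $-1$. It induces a free antiholomorphic involution of $\PP^{2k-1}(\C)$ for which $\OO(-1)$ is Quaternionic. For $k=1$ we obtain the sphere with its antipodal map. This is the manifold of complex points of the conic
$$C := \{x_0^2+x_1^2+x_2^2=0\} \subset \PP^2_\Q.$$
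We write $L_C$ for this Quaternionic line bundle of degree $-1$ on $C(\C)$.
\end{ex}

The next fact is well known. All our congruences come from it, so we include the proof.

\begin{lem}\label{Parity}
If $E$ is a Quaternionic bundle on $M$, then $\chi(M,E)$ is even.
\end{lem}
\begin{proof}
By averaging, choose a $\sigma$-invariant Hermitian metric on $M$, and a Hermitian metric and a unitary connection $\nabla$ on $E$ that are invariant under $\tau$. Let $\bar\partial_E$ be the $(0,1)$-part of $\nabla$. The operator
$$D=\bar\partial_E+\bar\partial_E^{\,*}: \Omega^{0,\mathrm{even}}(E) \to \Omega^{0,\mathrm{odd}}(E)$$
is elliptic, and its index is $\chi(M,E)$ by \cite{AS}. Define
$$J(\omega\otimes e) := \overline{\sigma^*\omega}\otimes(\tau\circ e\circ\sigma).$$
The map $J$ is antilinear, preserves each $\Omega^{0,q}(E)$ and its $L^2$-norm, and commutes with $\bar\partial_E$. It therefore commutes with $D$ and $D^*$. Since $J^2=-1$, the kernels of $D$ and $D^*$ are quaternionic vector spaces, and so have even complex dimension.
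\end{proof}

\subsection{Monodromy and specialization}\label{MonodromySect}

We need the following facts from Lefschetz theory; see \cite[Chapters 1--3]{Vo}. Let $Y$ be a smooth connected projective complex threefold, and let $S$ be a smooth member of a very ample complete linear system on $Y$. Then $\pi_1(S)\cong\pi_1(Y)$, and $H^2(Y,\Z) \to H^2(S,\Z)$ is injective with torsion free cokernel. Let $V \subset H^2(S,\Q)$ be the orthogonal complement of the image. The intersection form is nondegenerate on $V$, and $V$ is spanned by vanishing cycles. These have self-intersection $-2$ and are conjugate up to sign under the monodromy group of the family of smooth members. For each vanishing cycle $\delta$, this group contains the reflection $w \mapsto w+(w\cdot\delta)\delta$.

We also need Serre's extension of the Hilbert irreducibility theorem.

\begin{thm}[{\cite[Section 10.6]{Se}}; see also \cite{Te}]\label{Hilbert}
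Let $U$ be a dense open subset of a product of projective spaces over $\Q$, and let $\rho:\pi_1^{\mathrm{et}}(U) \to \mathrm{GL}_N(\Q_\ell)$ be a continuous homomorphism. Then there is a point $b \in U(\Q)$ such that the composite
$$\Gal(\overline\Q/\Q) \xrightarrow{\ b_*\ } \pi_1^{\mathrm{et}}(U) \xrightarrow{\ \rho\ } \mathrm{GL}_N(\Q_\ell)$$
has the same image as $\rho$.
\end{thm}

\section{Construction of $X_n$}\label{MainSect}

In this section we build the varieties $X_n$ and prove the main theorem. For a variety $Y$ over a subfield of $\C$, we abbreviate $K(Y(\C))$ and $H^*(Y(\C),\Q)$ to $K(Y)$ and $H^*(Y)$.

\subsection{Failure of products of curves}

The natural first attempt is a product of real curves $C_1,\dots,C_n$ of even genus without real points. We recall from \cite[Example 27]{Kol} why this fails, because the reason tells us what to use instead.

By a theorem going back to Witt, each $C_i(\C)$ carries a holomorphic Quaternionic line bundle $L_i$. The exterior product $L_1\boxtimes L_2$ is holomorphic and Real, so it comes from a line bundle on the real surface $C_1\times C_2$. Its Euler characteristic is even, whereas $\chi(\OO_{C_1\times C_2})$ is odd. The class $[\OO]-[L_1\boxtimes L_2]$ has rank zero and odd Euler characteristic, so $r(C_1\times C_2)=1$.

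The trouble is that the $L_i$ are algebraic. We will use factors on which Quaternionic line bundles exist topologically but not algebraically. Such bundles still give congruences through Lemma~\ref{Parity}, but their products give no new coherent sheaves.

\subsection{Sextic sections of the anisotropic quadric}

Let
$$Q := \{x_0^2+x_1^2+x_2^2+x_3^2+x_4^2=0\} \subset \PP^4_\Q,$$
and let $B \subset |\OO_Q(6)|$ be the open subset of smooth members. Fix a surface $S \in B(\R)$, and let $h$ be its hyperplane class. Then $S(\R)=\emptyset$, the manifold $S(\C)$ is simply connected, and $h$ is primitive in $H^2(S(\C),\Z)$. We have $h^2=12$ and $K_S=3h$. Serre duality on $Q$ and the Riemann--Roch theorem on $S$ give
\begin{equation}\label{Numbers}
\chi(\OO_S)=1+h^0(Q,\OO_Q(3))=31, \qquad \chi(\OO_S(1))=31+\tfrac{12-36}{2}=19.
\end{equation}
Put $V_S := h^\perp \subset H^2(S)$ and $W_S := \Q\oplus\Q h\oplus\Q h^2$. Then
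$$H^*(S)=W_S\oplus V_S.$$
The monodromy action of $\pi_1(B(\C))$ preserves both summands and is trivial on $W_S$.

\begin{lem}\label{NoFiniteOrbit}
No nonzero vector of $V_S$ has a finite orbit under $\pi_1(B(\C))$.
\end{lem}
\begin{proof}
First, the representation $V_S\otimes\R$ is irreducible. A nonzero invariant subspace contains a vector $w$ with $w\cdot\delta\neq0$ for some vanishing cycle $\delta$. Applying the reflection in $\delta$, we see that it contains $\delta$, and hence all vanishing cycles.

The vectors with finite orbit form an invariant subspace. If it is nonzero, it is everything, and the monodromy group is finite. There is then an invariant Euclidean inner product on $V_S\otimes\R$. With respect to it, the intersection form is given by a self-adjoint operator commuting with the monodromy. By irreducibility this operator is a scalar, so the intersection form is definite.

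However, a vanishing cycle has negative square. By \eqref{Numbers} there is also a nonzero holomorphic $2$-form $\eta$ on $S(\C)$, and $\eta+\bar\eta \in V_S\otimes\R$ has positive square. This is a contradiction.
\end{proof}

\begin{defn}
Let $A_S \subset K(S)$ be the subgroup of classes $a$ with $\ch(a)\in W_S$.
\end{defn}

The quotient $K(S)/A_S$ embeds in $V_S$, so it is free and $A_S$ is a direct summand of $K(S)$. Since $h$ is primitive, $a\in A_S$ has $c_1(a)\in\Z h$. A class of rank zero with $c_1=0$ is an integer multiple of the class $[\mathrm{pt}]$ of the structure sheaf of a complex point. Therefore
\begin{equation}\label{Generators}
A_S=\Z[\OO_S]\oplus\Z[\OO_S(1)]\oplus\Z[\mathrm{pt}].
\end{equation}

Next we produce the two topological objects against which sheaves will be tested.

\begin{lem}\label{Tests}
Let $S\in B(\R)$.
\begin{enumerate}[(a)]
\item There is an equivariant map $f_S: C(\C) \to S(\C)$.
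\item There is a Quaternionic line bundle $L_S$ on $S(\C)$.
\end{enumerate}
\end{lem}
\begin{proof}
If the involution on $M$ is free, equivariant maps $M \to M'$ correspond to sections of a smooth fibre bundle over $M/\sigma$ with fibre $M'$. A continuous section can be approximated by a smooth one, so it is enough to construct continuous maps.

(a) Choose a path in $S(\C)$ from a point $x$ to $\sigma(x)$. Together with its conjugate, it defines an equivariant map from the equator of the sphere $C(\C)$. Since $S(\C)$ is simply connected, this map extends over the upper hemisphere. Extend it over the lower hemisphere by equivariance.

(b) By Example~\ref{Projective}, it suffices to find an equivariant map $S(\C) \to \PP^3(\C)$. This is a section of a bundle with fibre $\PP^3(\C)$ over the closed $4$-manifold $N=S(\C)/\sigma$. The fibre has $\pi_1=\pi_3=0$ and $\pi_2=\Z$, and the involution acts on $\pi_2$ by $-1$. So the only obstruction lies in $H^3(N,\Z^-)$, where $\Z^-$ is the sign representation of $\pi_1(N)=\Z/2$. An antiholomorphic involution of a complex surface preserves the orientation, so $N$ is orientable. By Poincar\'e duality,
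$$H^3(N,\Z^-)\cong H_1(N,\Z^-)\cong H_1(\Z/2,\Z^-)=0,$$
and the section exists.
\end{proof}

We fix a choice of $f_S$ and $L_S$ for each $S$.

\begin{prop}\label{Functionals}
For every $a\in A_S$, the following congruences hold modulo $2$:
\begin{align}
\chi(C(\C),f_S^*a) &\equiv \rk a, \label{RankTest}\\
\chi(S(\C),a\otimes L_S) &\equiv \chi(S(\C),a)+\rk a. \label{TwistTest}
\end{align}
\end{prop}
\begin{proof}
The line bundle $f_S^*\OO_S(1)\otimes L_C$ is Quaternionic, and its Euler characteristic is $\deg f_S^*h$. By Lemma~\ref{Parity}, this degree is even. Now
$$\chi(C(\C),f_S^*a)=\rk a+\deg f_S^*c_1(a)$$
and $c_1(a)\in\Z h$, which proves \eqref{RankTest}.

It suffices to check \eqref{TwistTest} on the generators \eqref{Generators}. For $a=[\OO_S]$ and $a=[\OO_S(1)]$, the left side is even by Lemma~\ref{Parity}. By \eqref{Numbers}, the right side is $32$ and $20$ respectively. For $a=[\mathrm{pt}]$, both sides equal $1$.
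\end{proof}

\subsection{Construction of the products}

In what follows, $Z$ denotes one of three kinds of varieties over $\Q$: the point $\Spec\Q$, the conic $C$, or a surface in $B(\Q)$. The last case is needed only in Section~\ref{DeformationSect}.

\begin{defn}
Let $S_1,\dots,S_m\in B(\Q)$ and $X=S_1\times\cdots\times S_m\times Z$. We call $(S_1,\dots,S_m)$ \emph{general relative to $Z$} if the cohomology class of every algebraic cycle on $X_\C$ lies in
$$W_{S_1}\otimes\cdots\otimes W_{S_m}\otimes H^*(Z)\subset H^*(X).$$
\end{defn}

\begin{prop}\label{GeneralExists}
For every $m\geq0$ and every $Z$, there is an $m$-tuple that is general relative to $Z$.
\end{prop}
\begin{proof}
The case $m=0$ is trivial. Otherwise, let $\pi:\mathcal X \to B^m$ be the family with fibres $S_1\times\cdots\times S_m\times Z$. Fix a prime $\ell$, and let $G$ be the image of $\pi_1^{\mathrm{et}}(B^m)$ acting on a stalk of the lisse sheaf
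$$\bigoplus_i R^{2i}\pi_*\Q_\ell(i).$$
By Theorem~\ref{Hilbert} there is a point $b=(S_1,\dots,S_m)\in B^m(\Q)$ at which $\Gal(\overline\Q/\Q)$ surjects onto $G$. Let $X$ be the fibre over $b$.

Let $z\in H^*(X)$ be the class of an algebraic cycle on $X_\C$. By specialization, it is also the class of a cycle defined over a number field. Its $\ell$-adic realization is therefore fixed by a subgroup of finite index in $\Gal(\overline\Q/\Q)$, and so has a finite $G$-orbit. The group $\pi_1(B(\C)^m,b)$ acts on $\ell$-adic cohomology through $G$, compatibly with the comparison isomorphism. Hence $z$ has a finite orbit under $\pi_1(B(\C)^m,b)$.

Fix $j$ and write $X=S_j\times Y$. The $j$th factor of $\pi_1(B(\C)^m,b)$ acts trivially on $H^*(Y)$. By Lemma~\ref{NoFiniteOrbit}, the component of $z$ in $V_{S_j}\otimes H^*(Y)$ vanishes. Since this holds for all $j$, the tuple is general relative to $Z$.
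\end{proof}

\begin{cons}\label{MainConstruction}
Let $n\geq1$. If $n=2m$, let $Z=\Spec\Q$; if $n=2m+1$, let $Z=C$. Choose $(S_1,\dots,S_m)$ general relative to $Z$, and set
$$X_n := S_1\times\cdots\times S_m\times Z.$$
This is a smooth projective $n$-fold over $\Q$, and $X_n(\C)$ is simply connected.
\end{cons}

\subsection{Euler characteristics on $X_n$}

The following proposition removes the surface factors one at a time.

\begin{prop}\label{Key}
Let $(S_1,\dots,S_m)$ be general relative to $Z$, and put $X=S_1\times\cdots\times S_m\times Z$. Let $\F$ be a coherent sheaf on $X_\R$ with class $\alpha\in K(X)$. Let $\beta\in K(Z)$ be the restriction of $\alpha$ to $\{s\}\times Z(\C)$, where $s$ is any complex point of $S_1\times\cdots\times S_m$.
\begin{enumerate}[(a)]
\item We have $\chi(X_\R,\F)\equiv\chi(Z(\C),\beta)\pmod 2$.
\item If $L$ is a Quaternionic line bundle on $Z(\C)$, then $\chi(Z(\C),\beta\otimes L)$ is even.
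\end{enumerate}
\end{prop}
\begin{proof}
Write $A_j$, $f_j$, $L_j$ for $A_{S_j}$, $f_{S_j}$, $L_{S_j}$, and consider
$$A := A_1\otimes\cdots\otimes A_m\otimes K(Z)\subset K(X).$$
Each $A_j$ is a direct summand of $K(S_j)$, so $A$ is a direct summand of the free group $K(X)$. The class $\ch(\alpha)$ is a rational combination of classes of algebraic cycles. Since the tuple is general, $\alpha\in A\otimes\Q$, and therefore
$$\alpha\in A.$$

On $A_j$ we have four homomorphisms to $\Z$:
$$\rk,\qquad \chi_j(a)=\chi(S_j(\C),a),$$
$$\varphi_j(a)=\chi(C(\C),f_j^*a),\qquad \psi_j(a)=\chi(S_j(\C),a\otimes L_j).$$
By Proposition~\ref{Functionals},
\begin{equation}\label{ModTwo}
\varphi_j\equiv\rk \quad\text{and}\quad \psi_j\equiv\chi_j+\rk \pmod 2.
\end{equation}
Let $\chi_Z=\chi(Z(\C),-)$. For $0\leq j\leq m$ define the integer
$$e_j := \bigl(\rk^{\otimes j}\otimes\chi_{j+1}\otimes\cdots\otimes\chi_m\otimes\chi_Z\bigr)(\alpha).$$
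Thus $e_0=\chi(X_\R,\F)$ and $e_m=\chi(Z(\C),\beta)$.

For $1\leq j\leq m$, consider the compact complex manifold
$$M_j := \bigl(C^{j-1}\times S_j\times\cdots\times S_m\times Z\bigr)(\C)$$
with its complex conjugation, and the equivariant map
$$g_j := f_1\times\cdots\times f_{j-1}\times\mathrm{id}: M_j \to X(\C).$$
Pull $L_j$ back to $M_j$. By Example~\ref{AlgebraicIsReal}, the class $g_j^*\alpha\otimes L_j$ is a difference of Quaternionic bundles, so its Euler characteristic is even by Lemma~\ref{Parity}. On the other hand, the multiplicativity of $\chi$ and the congruences \eqref{ModTwo}, which apply because $\alpha\in A$, give
\begin{align*}
\chi(M_j,g_j^*\alpha\otimes L_j)
&=\bigl(\varphi_1\otimes\cdots\otimes\varphi_{j-1}\otimes\psi_j\otimes\chi_{j+1}\otimes\cdots\otimes\chi_m\otimes\chi_Z\bigr)(\alpha)\\
&\equiv\bigl(\rk^{\otimes(j-1)}\otimes(\chi_j+\rk)\otimes\chi_{j+1}\otimes\cdots\otimes\chi_m\otimes\chi_Z\bigr)(\alpha)\\
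&=e_{j-1}+e_j \pmod 2.
\end{align*}
Hence $e_0\equiv e_1\equiv\cdots\equiv e_m\pmod 2$, which is (a).

For (b), let $M=(C^m\times Z)(\C)$ and $g=f_1\times\cdots\times f_m\times\mathrm{id}$. As before, $\chi(M,g^*\alpha\otimes L)$ is even. By \eqref{ModTwo},
\begin{align*}
\chi(M,g^*\alpha\otimes L)
&=\bigl(\varphi_1\otimes\cdots\otimes\varphi_m\otimes\chi_Z(-\otimes L)\bigr)(\alpha)\\
&\equiv\chi(Z(\C),\beta\otimes L) \pmod 2,
\end{align*}
which proves (b).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{MainThm}
Let $n\geq1$, let $R$ be a real closed field, and let $\F$ be a coherent sheaf on $(X_n)_R$. Then
$$\chi\bigl((X_n)_R,\F\bigr)\equiv\rk\F\pmod 2.$$
Consequently $\elw_i((X_n)_R)=2\Z$ for $i<n$, and $\elw_n((X_n)_R)=\Z$.
\end{thm}
\begin{proof}
By Lemma~\ref{Transfer} we may assume that $R=\R$. Let $\beta$ be as in Proposition~\ref{Key}; it has the same rank as $\F$. If $n$ is even, then $Z$ is a point, so $\chi(Z(\C),\beta)=\rk\beta$ and part (a) is the desired congruence. If $n$ is odd, then $Z=C$. Since $L_C$ has degree $-1$,
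$$\chi(C(\C),\beta)=\chi(C(\C),\beta\otimes L_C)+\rk\beta.$$
The first term on the right is even by part (b), and we conclude by part (a).

For the last assertion, note that a sheaf with support of dimension less than $n$ has rank $0$, while the structure sheaf has rank $1$.
\end{proof}

\begin{cor}\label{Classification}
Let $R$ be a real closed field and let $n\geq1$. A sequence of ideals $E_0,\dots,E_n\subset\Z$ equals $\elw_0(X),\dots,\elw_n(X)$ for some proper $R$-scheme $X$ of dimension $n$ if and only if
$$2\Z\subset E_0\subset E_1\subset\cdots\subset E_n.$$
In this case $X$ can be chosen smooth, projective, geometrically connected and defined over $\Q$.
\end{cor}
\begin{proof}
The inclusions are clearly necessary. Conversely, we must realize each value $r\in\{0,\dots,n,\infty\}$. By Lemma~\ref{Monotone}, taking the product with a projective space does not change $r$. For $r=0$ take $\PP^n$, and for $1\leq r\leq n$ take $X_r\times\PP^{n-r}$.

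For $r=\infty$ take $E\times\PP^{n-1}$, where $E$ is the smooth projective model of the genus one curve $y^2=-(x^4+1)$. All closed points of $E_R$ have degree $2$ and $\chi(\OO_E)=0$. So every coherent sheaf on $E_R$ has even Euler characteristic.
\end{proof}

\begin{rem}
It is not enough for each surface to be general by itself. If $S_1=S_2$, the structure sheaf of the diagonal in $S_1\times S_2$ has rank $0$ and Euler characteristic $31$. Its class has a nonzero component in $V_{S_1}\otimes V_{S_2}$.
\end{rem}

\section{Relations to other invariants}\label{OtherSect}

We now compare $r(X)$ with the cobordism ideal of $X$ and with its real deformation class.

\subsection{The cobordism ideal of $X_n$}

We identify the Lazard ring $\Laz$ with the complex cobordism ring, graded by complex dimension. A smooth projective scheme $M$ over a field of characteristic zero has a class $[M]\in\Laz$, determined by its Chern numbers. For a projective variety $X$ over such a field, let $I(X)\subset\Laz$ be the ideal generated by the classes of all smooth projective varieties that admit a morphism to $X$. This is the image of the pushforward $\Omega_*(X)\to\Laz$ in the algebraic cobordism of Levine and Morel \cite{LM}.

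Let $P$ be a polynomial with integer coefficients in the exterior power operations. By Riemann--Roch, the number $\chi(M,P(T_M))$ is a rational combination of Chern numbers, so it defines a linear form on each $\Laz_d\otimes\Q$. The Hattori--Stong theorem \cite{Ha,St} states that an element of $\Laz_d\otimes\Q$ lies in $\Laz_d$ if all these forms take integer values on it. In particular, an element of $\Laz_d$ on which they all take even values lies in $2\Laz_d$.

\begin{thm}\label{CobordismThm}
Let $R$ be a real closed field and let $u:M\to(X_n)_R$ be a morphism, where $M$ is smooth, projective and connected over $R$. Let $F$ be the generic fibre of $u$, which may be empty. Then
$$[M]\equiv[F]\cdot[\PP^1]^n\pmod{2\Laz}.$$
Consequently $I((X_n)_R)=\bigl(2,[\PP^1]^n\bigr)$.
\end{thm}
\begin{proof}
Fix $P$. The generic fibre $F$ is smooth, and $[T_M|_F]=[T_F]+n$ in $K_0(F)$. Hence the class $\sum_q(-1)^q[R^qu_*P(T_M)]$ has rank $\chi(F,P(T_F\oplus\OO^n))$. By Theorem~\ref{MainThm},
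$$\chi(M,P(T_M))\equiv\chi\bigl(F,P(T_F\oplus\OO^n)\bigr)\pmod 2.$$
Let $M'=F\times(\PP^1)^n$. Then $P(T_{M'})$ is a polynomial, with coefficients in $K_0(F)$, in the tangent line bundles of the $n$ projective lines. In $K_0(\PP^1)$ we have $[T_{\PP^1}]=1+2[\mathrm{pt}]$. Therefore
$$\chi(M',P(T_{M'}))\equiv\chi\bigl(F,P(T_F\oplus\OO^n)\bigr)\pmod 2$$
as well. The Hattori--Stong theorem now gives $[M]-[M']\in2\Laz$.

This shows that $I((X_n)_R)\subset(2,[\PP^1]^n)$. Conversely, the ideal contains $2$, which is the class of a closed point. It also contains $[X_n]$, which is congruent to $[\PP^1]^n$ modulo $2\Laz$ by the case $u=\mathrm{id}$.
\end{proof}

\subsection{Real deformation classes}\label{DeformationSect}

We show that the topology of the complex conjugation is far from determining $r(X)$. We need two facts about the family $B$.

\begin{lem}\label{Family}
The space $B(\R)$ is connected. Moreover, some surface $S'\in B(\Q)$ contains the conic $C=Q\cap\{x_3=x_4=0\}$.
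\end{lem}
\begin{proof}
Let $H=H^0(Q_\R,\OO(6))$ and $x\in Q(\C)$. The points $x$ and $\bar x$ are distinct, and sextic forms separate the first order jets at two distinct points. Hence the real linear map from $H$ to the space $\C^4$ of first order jets at $x$ is surjective. Being singular at $x$ thus imposes eight real conditions, while $Q(\C)$ has real dimension six. So the singular members form a semialgebraic subset of $H$ of codimension at least two, and its complement is connected.

For the second statement, take the section $x_3a+x_4b$, where $a$ and $b$ are general quintic forms over $\Q$. Its zero locus is smooth away from $C$ by Bertini's theorem. It is smooth along $C$ because $a$ and $b$ have no common zero on $C$.
\end{proof}

\begin{thm}\label{DeformationThm}
Let $m\geq1$. For every $r$ with $1\leq r\leq2m$, there are surfaces $S_1,\dots,S_m\in B(\Q)$ such that
$$r\bigl((S_1\times\cdots\times S_m)_\R\bigr)=r.$$
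These varieties are fibres of a smooth projective family over the connected space $B(\R)^m$. In particular, their manifolds of complex points are equivariantly diffeomorphic.
\end{thm}
\begin{proof}
Suppose first that $r=2k$. Choose $(S_1,\dots,S_k)$ as in Construction~\ref{MainConstruction}, and let the remaining factors equal $S_1$. The product admits morphisms to and from $X_{2k}$. So the claim follows from Lemma~\ref{Monotone} and Theorem~\ref{MainThm}.

Suppose next that $r=2k+1$, so that $0\leq k<m$. Take $S'$ from Lemma~\ref{Family}, choose $(S_1,\dots,S_k)$ general relative to $S'$, and let the remaining factors equal $S'$. The product admits morphisms to and from
$$X=S_1\times\cdots\times S_k\times S',$$
so it suffices to show that $r(X_\R)=2k+1$. The structure sheaf of $S_1\times\cdots\times S_k\times C\subset X$ has Euler characteristic $31^k$, which gives $r(X_\R)\leq2k+1$.

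Let $\F$ be a coherent sheaf on $X_\R$ with support of dimension at most $2k$. For a general complex point $s$ of $S_1\times\cdots\times S_k$, this support meets $\{s\}\times S'$ in a finite set. The class $\beta$ of Proposition~\ref{Key} is therefore a multiple of $[\mathrm{pt}]$, and $\beta\otimes L_{S'}=\beta$. Parts (a) and (b) of that proposition together show that $\chi(X_\R,\F)$ is even. Thus $r(X_\R)=2k+1$.

The last two assertions follow from Lemma~\ref{Family} and Ehresmann's theorem.
\end{proof}

The holomorphic $2$-forms of our surfaces are essential to the argument, through Lemma~\ref{NoFiniteOrbit}. For this reason the method does not decide Wittenberg's question \cite[Question 42]{Kol}, whether $r(X)\leq1$ for every smooth projective rationally connected real variety. Nor does it compute $r$ for real hypersurfaces of dimension at least three. Both cases are related to the following question, which we leave open.

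\begin{que}
Which values does $r(X)$ take on smooth projective varieties $X$ over $\R$ with $H^2(X,\OO_X)=0$?
\end{que}

\begin{thebibliography}{ELW}

\bibitem[AW]{AW} B.~Antieau and B.~Williams, \emph{The period-index problem for twisted topological $K$-theory}, Geom. Topol. \textbf{18} (2014), 1115--1148.

\bibitem[At]{At} M.~F.~Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 367--386.

\bibitem[AS]{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[BW]{BW} O.~Benoist and O.~Wittenberg, \emph{On the integral Hodge conjecture for real varieties, I}, Invent. Math. \textbf{222} (2020), 1--77.

\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{The Noether--Lefschetz theorem and sums of $4$ squares in the rational function field $\R(x,y)$}, Compositio Math. \textbf{86} (1993), 235--243.

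\bibitem[Du]{Du} J.~L.~Dupont, \emph{Symplectic bundles and $KR$-theory}, Math. Scand. \textbf{24} (1969), 27--30.

\bibitem[ELW]{ELW} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem[Ha]{Ha} A.~Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology \textbf{5} (1966), 259--280.

\bibitem[Ho]{Ho} J.~Hotchkiss, \emph{Hodge theory of twisted derived categories and the period-index problem}, preprint (2022).

\bibitem[Ko]{Kol} J.~Koll\'ar, \emph{Esnault--Levine--Wittenberg indices}, arXiv:1312.3923 (2013).

\bibitem[LM]{LM} M.~Levine and F.~Morel, \emph{Algebraic Cobordism}, Springer, 2007.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Lectures on the Mordell--Weil Theorem}, third edition, Vieweg, 1997.

\bibitem[St]{St} R.~E.~Stong, \emph{Relations among characteristic numbers I}, Topology \textbf{4} (1965), 267--281.

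\bibitem[Te]{Te} T.~Terasoma, \emph{Complete intersections with middle Picard number $1$ defined over $\Q$}, Math. Z. \textbf{189} (1985), 289--296.

\bibitem[Vo]{Vo} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
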